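\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumitem,tabularx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\rF}{\mathfrak{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
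\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\newcommand{\bn}[1]{\|#1\|_{\mathrm{b}}}
\newcommand{\wn}[1]{\|#1\|_{\varphi}}

\title[Good solutions from a single Picard iteration]{Good solutions of rough stochastic differential equations from a single Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dause, Friz and Pieper (2026) proved that càdlàg rough stochastic differential equations (RSDEs) with bounded or linear rough coefficients have unique \emph{good} solutions, meaning mixed-moment solutions which are also rough semimartingales. We give a short proof of this theorem. A weighted norm makes the Picard map a contraction on the whole time interval. Used once on the given probability space and once for each fixed sample point, this shows that the same Picard iterates converge to the mixed-moment solution and to the pathwise solution. The argument treats both classes of coefficients and all moments together, and it removes the assumption that linear coefficients jump at deterministic times.
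\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \emph{rough stochastic differential equation} (RSDE) couples a martingale $N$ with a deterministic rough path $\bX$ of finite $p$-variation, $2<p<3$:
\begin{equation}\label{eq:intro}
\dd Y_t=b_t(Y_t)\dd t+\sigma_t(Y_{t-})\dd N_t+f_t(Y_t)\dd\bX_t,\qquad Y_0=\xi.
\end{equation}
There are two intrinsic ways to read this equation. The mixed-moment theory of Friz, Hocquet and L\^e \cite{FHL21}, carried over to drivers with jumps by Allan and Pieper \cite{AP26}, describes a solution through conditional moments of its increments. The theory of rough semimartingales (RSMs) of Friz and Zorin-Kranich \cite{FZK23} describes it through its sample paths. Dause, Friz and Pieper \cite{DFP26} call a solution \emph{good} if it fits both descriptions, and they prove that good solutions exist and are unique when $f$ is bounded and deterministic, or linear and possibly random.

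Their proof passes through the equation with a prescribed martingale part $M$,
\begin{equation}\label{eq:intro-add}
\dd Y_t=b_t(Y_t)\dd t+\dd M_t+f_t(Y_t)\dd\bX_t,\qquad Y_0=\xi.
\end{equation}
This equation has a mixed-moment solution. It also has a pathwise solution, obtained from the joint rough path lift of $\bX$ and $M$. The heart of the matter is the following question.

\medskip
\begin{center}
\textbf{Why are the two solutions of \eqref{eq:intro-add} the same process?}
\end{center}
\medskip

Our answer is that they are limits of the same sequence. The Riemann sums of the two theories differ by terms whose sum tends to zero. Hence the two Picard iterations for \eqref{eq:intro-add} agree step by step, and it suffices to show that both converge on all of $[0,T]$. This takes only one proof, since the pathwise theory is the mixed-moment theory on a probability space with a single point.

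\subsection{Outline:}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:tools} contains the estimates for integrals, products and compositions. In Section~\ref{sec:main} we prove the well-posedness of good solutions (Theorem~\ref{thm:main}). That proof does not use the abstract fixed point theorem on $L^2$-martingales \cite[Theorem 4.11]{DFP26}, of which we give a separate short proof (Theorem~\ref{thm:fixed}). Section~\ref{sec:linear} deduces the remaining statements on semi-linear equations, including the Duhamel formula. Appendix~\ref{app:sewing} proves the sewing lemma that we use.

\subsection{Main methods:}
We measure all increments against one deterministic increasing function $\varphi$, which may jump. Multiplying $\varphi$ by a large constant makes the coefficients small, and the weight $e^{-\varphi}$ makes the estimates independent of $\varphi(T)$. The weight also absorbs large jumps, because Riemann sums evaluate the integrand at left endpoints. The Picard map is therefore a contraction on $[0,T]$, and no local solutions have to be glued together.

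Besides classical martingale theory, the only results that we quote are two variation bounds from \cite{FZK23}, stated in Theorem~\ref{thm:FZK}. In particular we do not assume any well-posedness theorem for rough equations, whether deterministic or stochastic.

\subsection{Comparison with the literature}
\subsubsection{Good solutions:}
The notion of a good solution and the reduction to \eqref{eq:intro-add} are due to \cite{DFP26}. There the two solutions are identified in three ways, depending on the moments available: by a Doob--Meyer decomposition with a Kolmogorov criterion for remainders, by a BMO argument which raises the integrability, and by discretising $\bX$ and $f$. The third method is the origin of the assumption on jump times. The proof also relies on the well-posedness theorems of \cite{FZ18,AP26} and on stability estimates derived from a rough Gr\"onwall lemma. None of these steps occurs below. Table~\ref{tab} compares the statements. We do not revisit the other results of \cite{DFP26}, such as the It\^o formulae or the regularity theorem \cite[Theorem 4.3]{DFP26} for $\Lip^2$ coefficients.

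\subsubsection{Borrowed techniques:}
Combining an invariant ball in conditional moments with a contraction in $L^m$ is the scheme of \cite{FHL21,AP26}; for linear coefficients see \cite{BCN24}. Exponential weights go back to Bielecki \cite{Bie56} and were used for linear rough equations in \cite{BG17}. Smallness by rescaling appears for instance in \cite{PT16}. Global convergence of Picard iterates for continuous rough paths is proved in \cite{LY15}. Lemma~\ref{lem:sewing} is a variant of the stochastic sewing lemmas of \cite{Le20,FHL21,AP26}; it is proved by Young's device of deleting partition points, applied to many points at once as in \cite{Yas18}. Joint lifts come from \cite{DOR15,FZK23}. Using an increasing process as a random time scale, as in Theorem~\ref{thm:fixed}, is classical for SDEs; see \cite{MP80}. What we add is the identification of the two solutions through their common iterates, and a form of the contraction which makes this possible in the presence of jumps.

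\begin{table}[ht]
\caption{The results and their counterparts in \cite{DFP26}.}\label{tab}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{l|l|l|X}
\hline
\textbf{Setting}&\textbf{In \cite{DFP26}}&\textbf{Here}&\textbf{Change in hypotheses}\\
\hline
Bounded $f$&Thm.~4.5, Cor.~6.4&Thm.~\ref{thm:main}&\\
Linear $f$&Cor.~5.3&Thm.~\ref{thm:main}&Arbitrary jump times\\
Martingale fixed point&Thm.~4.11&Thm.~\ref{thm:fixed}&No mild control for $\langle N\rangle$\\
$f$ evaluated along a solution&Prop.~5.4, Cor.~5.5&Cor.~\ref{cor:along}&No mild control for $\langle N\rangle$\\
Duhamel formula&Thms.~5.11, 5.12&Cors.~\ref{cor:bracket}, \ref{cor:duhamel}&\\
\hline
\end{tabularx}
\end{table}

\section{Notations \& conventions}\label{sec:notation}
Throughout, $T>0$, $p\in(2,3)$, $\alpha=1/p$, $m\in[2,\infty)$ and $n\in\{m,\infty\}$. All state spaces are Euclidean, and $\lesssim$ denotes an inequality up to a constant factor.

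\subsection{Paths:}
We write $\delta Y_{s,t}=Y_t-Y_s$ and $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$. A function $\rho(s,t)$ has \emph{finite $q$-variation} if $\sum_{[s,t]\in\cP}|\rho(s,t)|^q$ is bounded over all partitions $\cP$ of $[0,T]$. We fix a deterministic càdlàg rough path $\bX=(X,\X)$. Thus $\delta X$ has finite $p$-variation, $\X$ has finite $p/2$-variation, and $\delta\X_{s,u,t}=\delta X_{s,u}\otimes\delta X_{u,t}$.

Every càdlàg path $x$ satisfies
\begin{equation}\label{eq:modulus}
\lim_{h\downarrow0}\ \sup_{s\le u\le t\le s+h}\min\big(|\delta x_{s,u}|,|\delta x_{u,t}|\big)=0,
\end{equation}
because $[0,T)$ splits into finitely many intervals $[t_i,t_{i+1})$ on which $x$ oscillates as little as we please.

\subsection{Probability:}
The filtration $(\rF_t)$ satisfies the usual hypotheses, and $\E_s$ denotes conditional expectation given $\rF_s$. Local martingales are càdlàg and start at zero. We write $\gamma\bullet M$ for the It\^o integral and $\langle M\rangle$ for the trace of the predictable bracket. The $L^m$-norm is $\|\cdot\|_m$, and
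\[
\|Z\|_{m,n,s}=\big\|\E_s[|Z|^m]^{1/m}\big\|_n .
\]
This norm is non-decreasing in $s$ and equals $\|Z\|_m$ when $n=m$. The space $\cM^{p,m,n}$ consists of the martingales for which $\|\delta M_{s,t}\|_{m,n,s}$ has finite $p$-variation. By the conditional Burkholder--Davis--Gundy (BDG) and Doob inequalities, it is stable under integration of bounded predictable processes. Note that $\cM^{p,2,2}$ is the space $\cM^2$ of all square-integrable martingales.

\subsection{Clocks:}
A \emph{clock} is a right-continuous, strictly increasing function $\varphi\colon[0,T]\to[0,\infty)$ with $\varphi(0)=0$. We put $w(s,t)=\varphi(t)-\varphi(s)$.

Suppose that $\rho\ge0$ has finite $q$-variation and that $\rho(s,t)\le\liminf_{h\downarrow0}\rho(s+h,(t+h)\wedge T)$. Then $\rho\le w^{1/q}$ for some clock. Indeed, let $v(t)$ be the supremum of $\sum\rho^q$ over partitions of $[0,t\wedge T]$. Then $\rho(s,t)^q\le v(t+)-v(s+)$, so $\varphi(t)=t+v(t+)-v(0+)$ will do. The semicontinuity condition holds for every $\rho$ in the definitions of this paper, by right-continuity, Fatou's lemma and the monotonicity of conditional norms in $s$.

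We say that a clock \emph{dominates} an object if the functions which are required to have finite $p$-variation (respectively $p/2$-variation) in its definition are bounded by $w^\alpha$ (respectively $w^{2\alpha}$). Since sums of clocks are clocks, any finite family of objects is dominated by a single clock.

\section{Tools from rough stochastic analysis}\label{sec:tools}
\subsection{Controlled processes \& vector fields}
We often abbreviate a pair $(Y,Y')$ to $Y$, and we set $R^Y_{s,t}=\delta Y_{s,t}-Y'_s\delta X_{s,t}$.

\begin{definition}\label{def:controlled}
Let $(Y,Y')$ be càdlàg and adapted.
\begin{enumerate}[label=(\roman*)]
\item The pair belongs to $\sV^{m,n}$ if $Y_0\in L^m$, $\sup_t\|Y'_t\|_n<\infty$, the function $\|\delta Y_{s,t}\|_{m,n,s}+\|\delta Y'_{s,t}\|_{m,n,s}$ has finite $p$-variation, and $\|\E_sR^Y_{s,t}\|_n$ has finite $p/2$-variation. On a one-point probability space this is the usual notion of an \emph{$X$-controlled path}.
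\item The triple $(Y,Y';Z)$ is an \emph{RSM} if $Z$ is a local martingale and $(Y-Z,Y')$ is almost surely an $X$-controlled path.
\item The \emph{rough stochastic integral} (RSI) $\int(Y,Y')\dd\bX$ is the limit, if it exists, of
\[
\sum_{[u,v]\in\cP}\big(Y_u\delta X_{u\wedge\cdot,v\wedge\cdot}+Y'_u\X_{u\wedge\cdot,v\wedge\cdot}\big)
\]
uniformly in probability (u.c.p.), along deterministic partitions with mesh tending to zero.
\end{enumerate}
The words ``with exponent $q$'' mean that $p$ is replaced by $q$.
\end{definition}

\begin{definition}
A pair $(g_t(y),g'_t(y))$ is a \emph{$\Lip^2$ field} if $g$, $\D g$ and $g'$ are càdlàg in $t$, and bounded and Lipschitz in $y$ uniformly in $t$, and if
\[
\sup_y\big(|\delta g_{s,t}|+|\delta\D g_{s,t}|+|\delta g'_{s,t}|\big)(y)
\qquad\text{and}\qquad
\sup_y|R^g_{s,t}(y)|
\]
have finite $p$-variation and finite $p/2$-variation, respectively.\footnote{The supremum over $y$ is taken inside the variation. This is the sense in which uniformity in $y$ is used in \cite{AP26} and in \cite[Section 6 and Appendix C]{DFP26}.} It is a \emph{$\Lip^3$ field} if $(\D g,\D g')$ is a $\Lip^2$ field as well.
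\end{definition}

Pairs are composed and multiplied by the rules
\[
g(Y)'=\D g(Y)Y'+g'(Y),\qquad (AV)'=A'V+AV'.
\]

\subsection{Estimates in weighted norms}
The following lemma is proved in Appendix~\ref{app:sewing}.

\begin{lemma}\label{lem:sewing}
Let $\Xi_{s,t}$, $a\le s\le t\le z$, be $\rF_t$-measurable, càdlàg in $t$ and zero for $s=t$. Suppose that, for some clock and all $s<u<t$ in $[a,z]$,
\begin{align*}
\Big\|\sup_{r\in[u,t]}|\delta\Xi_{s,u,r}|\Big\|_{m,n,s}&\le Kw(s,u)^\alpha w(u,t)^\alpha,\\
\|\E_s\delta\Xi_{s,u,t}\|_n&\le Kw(s,u)^\alpha w(u,t)^\alpha w(s,t)^\alpha.
\end{align*}
Then the sums $S^\cP=\sum_{[u,v]\in\cP}\Xi_{u\wedge\cdot,v\wedge\cdot}$ over partitions of $[a,z]$ converge u.c.p.\ as the mesh tends to zero. If $S$ is any of these sums or their limit, then
\[
\Big\|\sup_{r\in[a,z]}|S_r-\Xi_{a,r}|\Big\|_{m,n,a}\lesssim_{p,m}K\big(w(a,z)^{2\alpha}+w(a,z)^{3\alpha}\big).
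\]
\end{lemma}

Fix a clock which dominates $\bX$. For a càdlàg adapted pair $Y$ let $Y^*_s=\sup_{r\le s}(|Y_r|+|Y'_r|)$ and
\[
[Y]_{n,s}=\sup_{t\,:\,0<w(s,t)\le1}\bigg(\frac{\|\delta Y_{s,t}\|_{m,n,s}+\|\delta Y'_{s,t}\|_{m,n,s}}{w(s,t)^\alpha}+\frac{\|\E_sR^Y_{s,t}\|_n}{w(s,t)^{2\alpha}}\bigg).
\]
We use a weighted norm for $n=m$, and a seminorm and a norm without weight for $n=\infty$:
\begin{gather*}
\wn{Y}=\sup_se^{-\varphi(s)}\big(\|Y^*_s\|_m+[Y]_{m,s}\big),\\
\sn{Y}=\sup_s\big(\|Y'_s\|_\infty+[Y]_{\infty,s}\big),\qquad
\bn{Y}=\sup_s\|Y_s\|_\infty+\sn{Y}.
\end{gather*}
Clearly $\wn{Y}\lesssim\bn{Y}$. The pairs with $\wn{Y}<\infty$ form a Banach space, in which $\{\sn{Y}\le1\}$ is closed by the conditional Fatou lemma. Increments with $w(s,t)>1$ are controlled by the suprema. Hence $\wn{Y}<\infty$ implies $Y\in\sV^{m,m}$, and $\bn{Y}<\infty$ implies $Y\in\sV^{m,\infty}$.

The essential feature of the next two lemmas is that \emph{the constants do not depend on the clock}.

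\begin{lemma}\label{lem:int}
Let $(F,F')$ be càdlàg and adapted.
\begin{enumerate}[label=(\roman*)]
\item If $F\in\sV^{m,n}$ and $\sup_t\|F_t\|_n<\infty$, then the RSI $I=\int(F,F')\dd\bX$ exists, $\sup_t|I_t|\in L^m$, and $(I,I'):=(I,F)$ belongs to $\sV^{m,n}$.
\item We have $\wn{I}\lesssim\wn{F}$ and $\sn{I}\lesssim\bn{F}$.
\item Suppose that $t-s\le\theta w(s,t)$ and that the martingale $N$ satisfies $\|\delta N_{s,t}\|_{m,\infty,s}\le\theta w(s,t)^\alpha$. Let $\beta$ be progressive and $\gamma$ predictable, with $|\beta_t|\le|F_t|$ and $|\gamma_t|\le|F_{t-}|$. Then $J=(\int\beta\dd t+\gamma\bullet N,0)$ satisfies $\wn{J}\lesssim\theta\wn{F}$ and $\sn{J}\lesssim\theta\bn{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Xi_{r,v}=F_r\delta X_{r,v}+F'_r\X_{r,v}$, Chen's relation gives
\begin{equation}\label{eq:germ}
\delta\Xi_{r,u,v}=-R^F_{r,u}\delta X_{u,v}-\delta F'_{r,u}\X_{u,v}.
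\end{equation}

(i) Enlarge the clock so that it dominates $F$. Since $\bX$ is deterministic, \eqref{eq:germ} shows that Lemma~\ref{lem:sewing} applies on every subinterval of $[0,T]$ with one finite constant. This gives all the claims.

(ii) Fix $s<t$ with $\varphi(t-)\le\varphi(s)+1$. Put $\ell=w(s,t)$, which may be large, and
\[
K=\sup_{s\le u<t}\big(\|F_u\|_n+\|F'_u\|_n+[F]_{n,u}\big).
\]
Then $K\lesssim\bn{F}$ for $n=\infty$ and $K\lesssim e^{\varphi(s)}\wn{F}$ for $n=m$. If $s\le r<u<t$, then $w(r,u)\le1$. Consequently $R^F_{r,u}$ and $\delta F'_{r,u}$ have $\|\cdot\|_{m,n,r}$-norm at most $2Kw(r,u)^\alpha$, and $\|\E_rR^F_{r,u}\|_n\le Kw(r,u)^{2\alpha}$. By \eqref{eq:germ}, Lemma~\ref{lem:sewing} applies on $[s,t]$ with a constant $\lesssim K(1+\ell)^\alpha$, and so
\begin{equation}\label{eq:local}
\Big\|\sup_{r\in[s,t]}|\delta I_{s,r}-F_s\delta X_{s,r}|\Big\|_{m,n,s}\lesssim K\ell^{2\alpha}(1+\ell)^{2\alpha}.
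\end{equation}
The case $\ell\le1$ gives the required bounds on $[I]_{n,s}$ for both values of $n$. For $n=m$ and general $\ell$ we obtain
\[
\Big\|\sup_{r\in[s,t]}|\delta I_{s,r}|\Big\|_m\lesssim e^{\varphi(s)}(1+\ell)^2\wn{F}\lesssim e^{\varphi(t)}\wn{F}.
\]
Given $z\le T$, let $t_0=0$ and $t_{j+1}=z\wedge\inf\{t:\varphi(t)\ge\varphi(t_j)+1\}$, until $z$ is reached. The last bound applies to each $[t_j,t_{j+1}]$. All steps but the final one raise $\varphi$ by at least $1$, so $\sum_je^{\varphi(t_{j+1})}\lesssim e^{\varphi(z)}$. Thus $\|I^*_z\|_m\lesssim e^{\varphi(z)}\wn{F}$.

(iii) Keep $s,t,\ell,K$ as in (ii). The drift satisfies $\|\int_s^t|\beta_r|\dd r\|_n\le\theta K\ell$. By the two-sided conditional BDG inequality, the maximal function of $\int_s^\cdot\gamma\dd N$ is bounded in $\|\cdot\|_{m,n,s}$ by a multiple of that of $\int_s^\cdot|F_{r-}|\dd N_r$. The latter integral is the limit of the Riemann sums of $\Xi_{r,v}=|F_r|\delta N_{r,v}$. Here $\delta\Xi_{r,u,v}=(|F_r|-|F_u|)\delta N_{u,v}$ has zero conditional mean. Conditioning on $\rF_u$ and using Doob's inequality, we see that Lemma~\ref{lem:sewing} applies with a constant $\lesssim\theta K$. Therefore
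\[
\Big\|\sup_{r\in[s,t]}|\delta J_{s,r}|\Big\|_{m,n,s}\lesssim\theta K\ell^\alpha(1+\ell),\qquad\|\E_s\delta J_{s,t}\|_n\le\theta K\ell .
\]
We conclude as after \eqref{eq:local}, noting that $\ell\le\ell^{2\alpha}$ for $\ell\le1$.
\end{proof}

\begin{lemma}\label{lem:comp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For càdlàg adapted pairs $A$ and $V$ we have $\wn{AV}\lesssim\bn{A}\wn{V}$.
\item If the clock dominates a deterministic $\Lip^2$ field $g$, then $\bn{g(Y)}\lesssim1+\sn{Y}^2$. The constant depends on $g$ only through the suprema and Lipschitz constants of $g$, $\D g$ and $g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All increments are over $[s,t]$, where $w=w(s,t)\le1$.

(i) We have
\[
\delta(AV)=A_t\,\delta V+\delta A\,V_s,\qquad R^{AV}=R^AV_s+A_sR^V+\delta A\,\delta V.
\]
Conditioning on $\rF_s$ gives $\|\delta A\,V_s\|_m\le\|\delta A\|_{m,\infty,s}\|V_s\|_m$, and the increments of $A'V$ and $AV'$ are estimated in the same way. The conditional Cauchy--Schwarz inequality gives
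\[
\|\E_sR^{AV}\|_m\le\|\E_sR^A\|_\infty\|V_s\|_m+\|A_s\|_\infty\|\E_sR^V\|_m+\|\delta A\|_{m,\infty,s}\|\delta V\|_m .
\]

(ii) The increments of $g(Y)$ and $g(Y)'$ are $\lesssim(1+|Y'_s|)(w^\alpha+|\delta Y|)+|\delta Y'|$. Moreover
\begin{align*}
R^{g(Y)}-\D g_s(Y_s)R^Y={}&R^g(Y_t)+\big(g'_s(Y_t)-g'_s(Y_s)\big)\delta X\\
&+\big(g_s(Y_t)-g_s(Y_s)-\D g_s(Y_s)\delta Y\big).
\end{align*}
The right-hand side is $\lesssim w^{2\alpha}+|\delta Y|^2$, and $\E_s|\delta Y|^2\le\sn{Y}^2w^{2\alpha}$.
\end{proof}

\subsection{On joint lifts}
\begin{theorem}[Theorems 1.1, 1.3 and 1.8 in \cite{FZK23}]\label{thm:FZK}
Let $U$ be a local martingale.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $W=(X,U)$ lifts to a càdlàg $p$-rough path $\bW$ extending $\bX$. The component $\Pi$ of its second level which corresponds to $\int\delta U\otimes\dd X$ is such that $\Pi_{0,\cdot}$ is the u.c.p.\ limit of $\sum_{[u,v]\in\cP}U_u\otimes\delta X_{u\wedge\cdot,v\wedge\cdot}$ along deterministic partitions with vanishing mesh.
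\item If $h$ is càdlàg, adapted and almost surely of finite $p$-variation, then $(s,t)\mapsto\int_s^t\delta h_{s,r-}\dd U_r$ almost surely has finite $p/2$-variation.
\end{enumerate}
\end{theorem}

The cited theorems cover the case where $\sup_t|U_t|\in L^1$ and the $p$-variation of $h$ is bounded by a constant. The form above follows by stopping $U$, and by freezing $h$ just before its $p$-variation exceeds a given level.

\begin{lemma}\label{lem:consistent}
Let $(F,(F',h))$ be càdlàg, adapted and almost surely $W$-controlled, with some exponent $q\in[p,3)$. Here $F'$ and $h$ are the derivatives in the directions of $X$ and $U$. Then the RSI $\int(F,F')\dd\bX$ exists and equals the pathwise rough integral $\int(F\oplus0)\dd\bW$.
\end{lemma}

\begin{proof}
The pathwise integral exists by Lemma~\ref{lem:int}(i) on a one-point space. Its Riemann sums exceed those of the RSI by $E^\cP_t=\sum_{[u,v]\in\cP}h_u\Pi_{u\wedge t,v\wedge t}$, so we must show that $E^\cP\to0$ u.c.p.

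Let $(r^-,r^+]$ be the interval of $\cP$ containing $r$. Then $X_{r^+}\to X_r$ as the mesh tends to zero. Summation by parts turns the sum in Theorem~\ref{thm:FZK}(i) into $\int_0^t\dd U_r\otimes\delta X_{r^+\wedge t,t}$, an It\^o integral with a deterministic integrand. Dominated convergence and Chen's relation now give $\Pi_{s,t}=\int_s^t\dd U_r\otimes\delta X_{r,t}$. It follows that
\[
E^\cP_t=\int_0^th_{r^-}\big(\dd U_r\otimes\delta X_{r,r^+}\big)-h_{t^-}\big(\delta U_{t^-,t}\otimes\delta X_{t,t^+}\big).
\]
The first term tends to zero u.c.p.\ by dominated convergence for stochastic integrals. The second tends to zero uniformly in $t$, by \eqref{eq:modulus} applied to $W$.
\end{proof}

\section{A direct approach to good solutions}\label{sec:main}
To treat \eqref{eq:intro} and \eqref{eq:intro-add} together, we allow an additive local martingale $H$ and study
\begin{equation}\label{eq:RSDE}
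Y_t=\xi+H_t+\int_0^tb_s(Y_s)\dd s+\int_0^t\sigma_s(Y_{s-})\dd N_s+\int_0^t(F,F')_s\dd\bX_s,
\end{equation}
where $(F,F')=(f(Y),\D f(Y)f(Y)+f'(Y))$. We always assume that $\xi$ is $\rF_0$-measurable, that $b$ is progressive, bounded and Lipschitz, and that $\sigma$ is predictable, Lipschitz and of linear growth, all uniformly in $(t,\omega)$. The first assumption below concerns paths, and the second concerns moments.

\begin{assumption}\label{ass:path}
The pair $(f,f')$ is adapted, and one of the following holds.
\begin{enumerate}[label=\Roman*.]
\item Almost surely $(f,f')$ is a $\Lip^3$ field. In this case we set $G=0$.
\item $(f,f')_t(y)=(A_ty,A'_ty)$, where $(A,A';G)$ is an RSM.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:mom}
We have $\xi\in L^m$, $N\in\cM^{p,m,\infty}$ and $H\in\cM^{p,m,n}$, and one of the following holds.
\begin{enumerate}
\item[(B)] $n=\infty$, $\sigma$ is bounded, and $(f,f')$ is a deterministic $\Lip^3$ field.
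\item[(L)] $n=m$ and $(f,f')_t(y)=(A_ty,A'_ty)$, where $(A,A')\in\sV^{m,\infty}$ is bounded.
\end{enumerate}
\end{assumption}

\begin{definition}[Definition 4.1 in \cite{DFP26}]\label{def:solution}
Let $Y$ be a càdlàg adapted process for which the RSI in \eqref{eq:RSDE} exists and the equation holds. Its \emph{martingale part} is $M=H+\sigma(Y_-)\bullet N$. We call $Y$
\begin{enumerate}[label=(\roman*)]
\item an \emph{$L^0$-solution} if $(F,F';Z)$ is an RSM with every exponent $q\in(p,3)$, where $Z=\D f(Y)_-\bullet M+\int(\dd G)\,Y_-$;\footnote{As in \cite{FZK23}, the martingale component of an RSM is a local martingale. Assumption~\ref{ass:path} does not make $Z$ integrable.}
\item an \emph{$L^{m,n}$-solution} if $(F,F')\in\sV^{m,n}$ and $M\in\cM^{p,m,n}$;
\item a \emph{good $L^{m,n}$-solution} if it has both properties.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
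Under Assumptions~\ref{ass:path} and~\ref{ass:mom}, equation \eqref{eq:RSDE} has a good $L^{m,n}$-solution. It is unique among all $L^0$-solutions and among all $L^{m,n}$-solutions, and its RSM property holds with the exponent $p$ itself.
\end{theorem}

Since (B) implies I, Assumption~\ref{ass:path} is an additional hypothesis only in the linear case. The theorem is proved in Subsection~\ref{sub:proof}.

\subsection{A global Picard iteration}
Let $c$ be a constant matrix, which will be non-zero only in the pathwise application. Put $Y^0=(\xi+H+c\,\delta X_{0,\cdot},\,c)$ and define a map on pairs by
\[
\Gamma Y=Y^0+\Big(\int_0^\cdot b(Y)\dd t+\sigma(Y_-)\bullet N,\ 0\Big)+\Big(\int_0^\cdot\big(f(Y),f(Y)'\big)\dd\bX,\ f(Y)\Big).
\]

\begin{proposition}\label{prop:picard}
Under Assumption~\ref{ass:mom}, the map $\Gamma$ has exactly one fixed point $Y\in\sV^{m,n}$ with $Y^*_T\in L^m$, and $\|(\Gamma^kY^0-Y)^*_T\|_m\to0$ as $k\to\infty$. If $c=0$, then $Y$ is the unique $L^{m,n}$-solution of \eqref{eq:RSDE}.
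\end{proposition}

\begin{proof}
\emph{Rescaling.} Choose a clock $\varphi_0$ with $\varphi_0(t)-\varphi_0(s)\ge t-s$ which dominates $\bX$, $N$, $Y^0$ and the coefficient $f$ or $A$. For $\theta\in(0,1]$ we use the clock $\varphi=\theta^{-p}\varphi_0$ and make the substitution
\[
(X,\X,f,f',Y',c)\longmapsto(\theta^{-1}X,\ \theta^{-2}\X,\ \theta f,\ \theta^2f',\ \theta Y',\ \theta c).
\]
This leaves the Riemann sums and the remainders $R^Y$ unchanged, and so it commutes with $\Gamma$. The clock $\varphi$ dominates the new rough path, and the hypotheses on time and on $N$ in Lemma~\ref{lem:int}(iii) hold. The new coefficient is $\theta g$, where $g=(f,\theta f')$ is dominated by $\varphi$ and has bounds independent of $\theta$. Finally, every fixed element of $\sV^{m,\infty}$ dominated by $\varphi_0$ now has seminorm $\sn{\cdot}=O(\theta)$. The constants below do not depend on $\theta$.

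\emph{Invariance.} Let $\cB=\{\wn{Y}<\infty\}$ in case (L) and $\cB=\{\wn{Y}<\infty,\ \sn{Y}\le1\}$ in case (B). This set is convex and complete for $\wn{\cdot}$. We apply Lemmas~\ref{lem:int} and~\ref{lem:comp}, bounding $b(Y)$ and $\sigma(Y_-)$ by a constant in case (B) and by a multiple of $(1,Y)$ in case (L). For $Y\in\cB$ they give $\wn{\Gamma Y}<\infty$, and in case (B) also $\sn{\Gamma Y}\lesssim\theta$. Hence for small $\theta$ we have $Y^0\in\cB$ and $\Gamma\cB\subset\cB$.

\emph{Contraction.} Let $Y,\bar Y\in\cB$ and $V=Y-\bar Y$. Then $g(Y)-g(\bar Y)=\hat AV$ as pairs, with $\bn{\hat A}\lesssim1$. In case (L) we take $\hat A=(A,\theta A')$. In case (B) we take
\[
\hat A=\int_0^1\D g(\bar Y+rV)\dd r.
\]
The identity follows by differentiating both components of $g(\bar Y+rV)$ in $r$, and the bound is Lemma~\ref{lem:comp}(ii) for the field $\D g$. Lemmas~\ref{lem:int} and~\ref{lem:comp}(i) and the Lipschitz property of $b$ and $\sigma$ now yield
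\[
\wn{\Gamma Y-\Gamma\bar Y}\lesssim\theta\wn{V}+\theta\wn{\hat AV}\lesssim\theta\wn{V}.
\]
For small $\theta$ the map $\Gamma$ is therefore a $\frac12$-contraction of $\cB$, and its iterates converge to a fixed point $Y$.

\emph{Conclusion.} Lemma~\ref{lem:comp} gives $f(Y)\in\sV^{m,n}$. We also have $\sigma(Y_-)\bullet N\in\cM^{p,m,n}$, by the boundedness of $\sigma$ in case (B) and by Lemma~\ref{lem:int}(iii) in case (L). Hence $Y\in\sV^{m,n}$ by Lemma~\ref{lem:int}(i). Any two fixed points as in the statement lie in $\cB$ once $\varphi_0$ dominates them and $\theta$ is small, so they are equal.

If $c=0$, then $Y'=f(Y)$, so $Y$ is an $L^{m,n}$-solution. Conversely, if $Y$ is an $L^{m,n}$-solution, then Lemma~\ref{lem:int}(i) and Doob's inequality show that $(Y,f(Y))$ is a fixed point as in the statement.
\end{proof}

\subsection{The additive equation}
By the \emph{additive equation} for a local martingale $M$ we mean \eqref{eq:RSDE} with $H=M$ and $\sigma=0$.

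\begin{proposition}\label{prop:add}
Let Assumption~\ref{ass:path} hold.
\begin{enumerate}[label=(\roman*)]
\item The additive equation has a unique $L^0$-solution $Y^M$. Its RSM property holds with exponent $p$.
\item Almost surely, for every $t$: if $M=\bar M$ on $[0,t]$, then $Y^M=Y^{\bar M}$ on $[0,t]$.
\item If $\xi$ and $f$ are as in Assumption~\ref{ass:mom} and $M\in\cM^{p,m,n}$, then $Y^M$ is also the unique $L^{m,n}$-solution of the additive equation.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The iterates.} Let $U=(M,G)$, let $\bW$ be the lift of $W=(X,U)$, and fix $\omega$ outside a null set. In case I, $f\oplus0$ is a $\Lip^3$ field relative to $W$, with zero derivative in the direction of $U$. In case II, $A$ is $W$-controlled with derivative $(A',0,\Id)$. We may thus apply Proposition~\ref{prop:picard} \emph{on the one-point space $\{\omega\}$}. We take the driver $\bW(\omega)$, the coefficients $b(\omega)$ and $f(\omega)\oplus0$, no martingales, and for $c$ the projection with $c\,\delta W=\delta M$.

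Call the resulting map $\Gamma_\omega$. Its iterates $Y^k$ start from $Y^0=\xi+M$ and converge uniformly to its fixed point, which we name $Y^M$. The derivative of $Y^k$ is $(f(Y^{k-1}),\Id,0)$, where $f(Y^{-1})$ is read as $0$. By induction and Lemma~\ref{lem:consistent}, each $Y^k$ is adapted and
\begin{equation}\label{eq:iterates}
Y^{k+1}=\xi+M+\int_0^\cdot b(Y^k)\dd t+\int_0^\cdot\big(f(Y^k),\ \D f(Y^k)f(Y^{k-1})+f'(Y^k)\big)\dd\bX,
\end{equation}
where the last term is an RSI.

\emph{Proof of (iii).} The recursion \eqref{eq:iterates} is also the Picard iteration of Proposition~\ref{prop:picard} \emph{on the original probability space}, with $H=M$, $\sigma=0$ and $c=0$. Hence the same sequence converges, uniformly in time and in $L^m$, to the unique $L^{m,n}$-solution. That solution is therefore $Y^M$.

\emph{Proof of (ii).} Along a subsequence of partitions, each RSI in \eqref{eq:iterates} is an almost sure uniform limit of Riemann sums. By induction, the iterates for $M$ and $\bar M$ agree on any interval $[0,t]$ on which $M=\bar M$. So do their limits.

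\emph{Proof of (i).} Let $Y=Y^M$. By Lemma~\ref{lem:comp} on $\{\omega\}$, the path $F=f(Y)$ is $W$-controlled with derivative $(F',h)$, where $h\,\delta U=\D f(Y)\delta M+(\delta G)Y$. By Lemma~\ref{lem:consistent}, $Y$ solves the additive equation. Since $Z=h_-\bullet U$, we have
\begin{equation}\label{eq:RSM}
\delta(F-Z)_{s,t}-F'_s\delta X_{s,t}=\big(\delta F_{s,t}-F'_s\delta X_{s,t}-h_s\delta U_{s,t}\big)-\int_s^t\delta h_{s,r-}\dd U_r .
\end{equation}
Both terms on the right have finite $p/2$-variation, the second by Theorem~\ref{thm:FZK}(ii). Thus $(F,F';Z)$ is an RSM.

Conversely, let $Y$ be any $L^0$-solution and work with an exponent $q\in(p,3)$. Then $F$ is controlled by $(X,Z)$, with derivative $(F',\Id)$. By Lemma~\ref{lem:consistent} for the local martingale $Z$, the RSI in the equation is a pathwise rough integral, so it is $X$-controlled with derivative $F$. Hence $Y$ is $W$-controlled with derivative $(f(Y),\Id,0)$. Lemma~\ref{lem:consistent} for $U$ then shows that $Y(\omega)$ is a fixed point of $\Gamma_\omega$ for almost every $\omega$. Uniqueness in Proposition~\ref{prop:picard}, with exponent $q$, gives $Y=Y^M$.
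\end{proof}

\subsection{Well-posedness of good solutions}\label{sub:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:picard} there is a unique $L^{m,n}$-solution $Y$. It is an $L^{m,n}$-solution of the additive equation for its own martingale part $M$. By Proposition~\ref{prop:add} it equals $Y^M$, so it is good, with exponent $p$.

It remains to compare two $L^0$-solutions $Y^1$ and $Y^2$. For $k\in\mathbb N$ put
\[
\tau=T\wedge\inf\{t:|Y^1_t|+|Y^2_t|>k\},\qquad\tilde\sigma=\sigma\one_{(0,\tau]},\qquad M^i=H+\tilde\sigma(Y^i_-)\bullet N .
\]
The integrands are bounded, so $M^i\in\cM^{p,m,n}$. By Proposition~\ref{prop:add}(i) and (ii), $Y^{M^i}=Y^i$ on $[0,\tau]$, and hence $M^i=H+\tilde\sigma(Y^{M^i}_-)\bullet N$. By Proposition~\ref{prop:add}(iii), both $Y^{M^1}$ and $Y^{M^2}$ are therefore $L^{m,n}$-solutions of \eqref{eq:RSDE} with $\tilde\sigma$ in place of $\sigma$. They coincide by Proposition~\ref{prop:picard}. Thus $Y^1=Y^2$ on $[0,\tau]$, and almost surely $\tau=T$ for large $k$.
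\end{proof}

\subsection{The martingale fixed point}
The next result contains \cite[Theorem 4.11]{DFP26}. There the increments of $\langle N\rangle$ are assumed to be bounded by a deterministic mild control, which implies $\langle N\rangle_T\in L^\infty$.

\begin{theorem}\label{thm:fixed}
Let Assumption~\ref{ass:path} hold, with $H=0$, $N\in\cM^2$ and $\langle N\rangle_T\in L^\infty$. Suppose that $\Phi(M)=\sigma(Y^M_-)\bullet N$ maps $\cM^2$ into itself and that, for some constant $\Lambda$,
\begin{equation}\label{eq:key}
\Big\|\sup_{t\le T}|Y^M_t-Y^{\bar M}_t|\Big\|_2\le\Lambda\Big\|\sup_{t\le T}|M_t-\bar M_t|\Big\|_2\qquad\text{for all }M,\bar M\in\cM^2.
\end{equation}
Then $\Phi$ has a unique fixed point. Equivalently, \eqref{eq:RSDE} has exactly one $L^0$-solution with martingale part in $\cM^2$.
\end{theorem}

\begin{proof}
Write $Q=\langle N\rangle$. For $a>0$ the time $\tau_a=\inf\{t:Q_t\ge a\}$ is predictable, so $M^a=\one_{\{Q<a\}}\bullet M$ is a martingale which agrees with $M$ on $[0,\tau_a)$. As $Q$ is bounded, for each $\lambda>0$ the formula
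\[
\|M\|_{(\lambda)}^2=\E\int_0^Te^{-\lambda Q_t}\dd\langle M\rangle_t=\lambda\int_0^\infty e^{-\lambda a}\,\E|M^a_T|^2\dd a
\]
defines an equivalent norm on $\cM^2$. Let $V=Y^M-Y^{\bar M}$. Proposition~\ref{prop:add}(ii), the bound \eqref{eq:key} and Doob's inequality give $\E\sup_{t<\tau_a}|V_t|^2\le4\Lambda^2\E|M^a_T-\bar M^a_T|^2$. Substituting $t=\tau_a$ in the Stieltjes integral and using $Q_{\tau_a}\ge a$, we find
\begin{align*}
\|\Phi(M)-\Phi(\bar M)\|_{(\lambda)}^2&\le\Lip(\sigma)^2\,\E\int_0^Te^{-\lambda Q_t}|V_{t-}|^2\dd Q_t\\
&\le\Lip(\sigma)^2\int_0^\infty e^{-\lambda a}\,\E\sup_{t<\tau_a}|V_t|^2\dd a
\le\frac{4\Lambda^2\Lip(\sigma)^2}{\lambda}\|M-\bar M\|_{(\lambda)}^2 .
\end{align*}
So $\Phi$ is a contraction for large $\lambda$. The equivalence follows from Proposition~\ref{prop:add}(i).
\end{proof}

\section{Consequences for semi-linear RSDEs}\label{sec:linear}
Nothing in this section is needed for the two theorems above.

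\subsection{Further well-posedness results}
\begin{corollary}\label{cor:along}
Let $Y$ be the good solution in case (B), and let $\Psi$ be a deterministic $\Lip^2$ field taking values in linear maps. Then $A=\Psi(Y)$ satisfies the conditions on $A$ in II and (L). Hence Theorem~\ref{thm:main} applies to equations with this linear coefficient.
\end{corollary}

\begin{proof}
Condition (L) is Lemma~\ref{lem:comp}(ii). The same lemma on $\{\omega\}$ shows that $\Psi(Y)$ is controlled by $(X,M)$. The computation \eqref{eq:RSM} then gives II with $G=\D\Psi(Y)_-\bullet M$.
\end{proof}

The choice $\Psi=\D f$, with diffusion coefficient $y\mapsto\D\sigma(Y_-)y$, gives the Jacobian equation of \cite[Corollary 5.5]{DFP26}.

\begin{corollary}\label{cor:bracket}
Let $b=0$, $H=0$ and $\xi\in L^2$, and let $A$ be as in II and (L) with $m=2$. Then \eqref{eq:key} holds. Consequently \eqref{eq:RSDE} has a unique good $L^{2,2}$-solution for every $N\in\cM^2$ with $\langle N\rangle_T\in L^\infty$.
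\end{corollary}

\begin{proof}
By Proposition~\ref{prop:add}(iii) and linearity, it suffices to bound $\|\sup_t|Y^M_t|\|_2$ when $\xi=0$ and $\E|M_T|^2=1$. In the proof of Proposition~\ref{prop:picard}, take $\varphi_0(t)$ to be $\E|M_t|^2$ plus a clock for the other data. Then $\theta$ and $\varphi(T)$ do not depend on $M$. Since $\Gamma0=Y^0$, we get $\wn{Y^M}\le2\wn{Y^0}\lesssim1$, which proves \eqref{eq:key}. The map $\Phi$ preserves $\cM^2$ because $\sup_t|Y^M_t|\in L^2$. Now apply Theorem~\ref{thm:fixed} and Proposition~\ref{prop:add}(iii).
\end{proof}

For $m>2$ a bounded bracket cannot replace the moment assumption on $N$: if $A=0$ and $\sigma=\Id$, then $Y=\xi+N$.

\subsection{The Duhamel formula}
Let $(A,A')$ be a deterministic controlled path. For $s\le t$ let $\psi_{s,t}$ be the value at time $t$ of the solution of $\dd\psi=A\psi\dd\bX$ which starts from $\Id$ at time $s$.

\begin{corollary}\label{cor:duhamel}
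If $b=0$, $\xi\in L^2$ and $M\in\cM^2$, then for every $t$, almost surely,
\begin{equation}\label{eq:duhamel}
Y^M_t=\psi_{0,t}\xi+\int_0^t\psi_{s,t}\dd M_s .
\end{equation}
In particular, for $b=0$ and $H=0$ the good solution of \eqref{eq:RSDE} satisfies \eqref{eq:duhamel} with $M=\sigma(Y_-)\bullet N$.
\end{corollary}

The integrand is deterministic, so no left limit is needed. Writing it as its left limit in $s$ plus its jump produces the sum over jumps in \cite[Theorems 5.11 and 5.12]{DFP26}.

\begin{proof}
Let $\psi^k_{s,\cdot}$ be the Picard iterates for $\psi_{s,\cdot}$, extended by zero to times before $s$. One clock and one $\theta$ serve for all $s$. Hence these iterates are bounded as controlled paths on $[s,T]$, uniformly in $s$ and $k$, and by Lemma~\ref{lem:sewing} their Riemann sums are uniformly bounded.

We claim that \eqref{eq:duhamel} holds with $Y^k$ and $\psi^k$ in place of $Y^M$ and $\psi$. This is clear for $k=0$. If it holds up to $k$, then the Riemann sum in \eqref{eq:iterates} over a partition $\cP$ of $[0,t]$ equals $\Sigma^\cP_0\xi+\int_0^t\Sigma^\cP_s\dd M_s$. Here $\Sigma^\cP_s$ is the Riemann sum for $\psi^{k+1}_{s,t}-\Id$ over the intervals of $\cP$ contained in $[s,t]$. The missing first term tends to zero with the mesh, since $\bX$ is right-continuous. So $\Sigma^\cP_s\to\psi^{k+1}_{s,t}-\Id$ boundedly, and the It\^o isometry gives the claim for $k+1$. Letting $k\to\infty$ and using the isometry once more proves \eqref{eq:duhamel}.
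\end{proof}

\appendix
\section{Proof of the sewing lemma}\label{app:sewing}
\begin{proof}[Proof of Lemma~\ref{lem:sewing}]
Put $\ell=w(a,z)$ and fix $0<\varepsilon<3\alpha-1$. Then $\varepsilon<\alpha$ and $2\alpha-\varepsilon>1/2$. For a partition $\cP$, let $\kappa(\cP)$ be the supremum of $\min(w(s,u),w(u,t))$ over all $s<u<t$ lying in one interval of $\cP$. We claim that every refinement $\cQ$ of $\cP$ satisfies
\begin{equation}\label{eq:refine}
\Big\|\sup_r|S^\cQ_r-S^\cP_r|\Big\|_{m,n,a}\lesssim K\kappa(\cP)^\varepsilon\big(\ell^{2\alpha-\varepsilon}+\ell^{3\alpha-\varepsilon}\big).
\end{equation}
This implies the lemma. Indeed, $\kappa(\cP)$ tends to zero with the mesh, by \eqref{eq:modulus} for $\varphi$. Comparing two partitions with their common refinement, we see that the sums converge. The bound is the case $\cP=\{a,z\}$, for which $\kappa(\cP)\le\ell$, and it passes to the limit by Fatou's lemma.

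Suppose that $\cQ\setminus\cP$ has $k\ge1$ points. For each such point $u$, consider its two neighbours $s<u<t$ in $\cQ$. The $k$ numbers $w(s,t)$ add up to at most $2\ell$, so at least half of them are at most $4\ell/k$. Taking every second one of the corresponding points, we obtain at least $k/4$ triples $s_i<u_i<t_i$ with $t_i\le s_{i+1}$ and $w(s_i,t_i)\le4\ell/k$. Let $\cQ'$ be $\cQ$ with the points $u_i$ deleted, and put
\[
\eta_i=\delta\Xi_{s_i,u_i,t_i},\qquad\eta_i^*=\sup_{r\in[u_i,t_i]}|\delta\Xi_{s_i,u_i,r}|.
\]
Since $S^{\cQ'}_r-S^\cQ_r=\sum_{u_i\le r}\delta\Xi_{s_i,u_i,t_i\wedge r}$, we have
\[
\sup_r|S^{\cQ'}_r-S^\cQ_r|\le\max_j\Big|\sum_{i\le j}(\eta_i-\E_{s_i}\eta_i)\Big|+\sum_i|\E_{s_i}\eta_i|+\Big(\sum_i(\eta^*_i)^2\Big)^{1/2}.
\]
The first sum consists of martingale differences. The conditional BDG and Minkowski inequalities, followed by the hypotheses, give
\begin{align*}
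\Big\|\sup_r|S^{\cQ'}_r-S^\cQ_r|\Big\|_{m,n,a}&\lesssim\Big(\sum_i\|\eta^*_i\|_{m,n,s_i}^2\Big)^{1/2}+\sum_i\|\E_{s_i}\eta_i\|_n\\
&\lesssim K\kappa(\cP)^\varepsilon\Big(k^{1/2}(\ell/k)^{2\alpha-\varepsilon}+k(\ell/k)^{3\alpha-\varepsilon}\Big).
\end{align*}
Both powers of $k$ are negative, and $\cQ'\setminus\cP$ has at most $3k/4$ points. Repeating the step until $\cP$ is reached and summing a geometric series, we obtain \eqref{eq:refine}.
\end{proof}

\end{document}
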